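\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\NO}{\mathrm{NO}}

\title[Hook-Lengths, Contents and Theta Constants]
{Hook-Lengths, Symplectic/Orthogonal Contents and Genus Two Theta Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amdeberhan conjectured, and Yang proved, product formulas for generating functions of the hook-lengths and symplectic/orthogonal contents of partitions. We extend them in two directions. First, we lift the quadratic formula to theta functions along four lines of parameters, one of which is Amdeberhan's content analogue of the Nekrasov--Okounkov formula. Each lifted series equals the elliptic Nekrasov--Okounkov series times a genus two theta constant, and this yields products of Borcherds type. Second, we prove product formulas for every modulus $r$, every residue class of contents and every $r$-core. Yang's formulas are the case $r=1$.
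\end{abstract}

\section{Introduction}

Hook-lengths of partitions govern the dimensions of representations of the symmetric and classical groups. They also enter identities for infinite products, such as the formula
\begin{equation}\label{eqn:NO}
\sum_{\la}q^{|\la|}\prod_{u\in\la}\Big(1-\frac{m^2}{h(u)^2}\Big)=\prod_{n\ge1}(1-q^n)^{m^2-1}
\end{equation}
of Nekrasov--Okounkov \cite{NO} and Westbury \cite{Wes}. This formula has a modular version, due to Han \cite{Han} (see also \cite{HJ,WW}), which keeps only the hook-lengths divisible by a given integer. It also has an elliptic version, conjectured by Li, Liu and Zhou \cite{LLZ} and proved by Waelder \cite{Wae} (see \cite[Appendix A]{RW}). Versions for other affine root systems are given in \cite{Pet,Wah}. Amdeberhan \cite{Amd} conjectured analogues of \eqref{eqn:NO} involving symplectic and orthogonal contents. Special cases were settled by Amdeberhan, Andrews and Ballantine \cite{AAB}, and the general case by Yang \cite{Yang}. To our knowledge, neither elliptic nor modular versions of Yang's theorems were known. This paper provides both.

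Write $\la'$ for the conjugate of a partition $\la$. A cell $u=(i,j)$ of $\la$ has content $c(u)=j-i$ and hook-length $h(u)=\la_i+\la'_j-i-j+1$. Its symplectic and orthogonal contents \cite{EK,CS} are
\[
c_{sp}(u)=\begin{cases}\la_i+\la_j-i-j+2,&i>j,\\ i+j-\la'_i-\la'_j,&i\le j,\end{cases}
\qquad
c_O(u)=\begin{cases}\la_i+\la_j-i-j,&i\ge j,\\ i+j-\la'_i-\la'_j-2,&i<j.\end{cases}
\]
For $d=1,2$ put
\[
F_d(t_1,\dots,t_d)=\sum_\la q^{|\la|}\prod_{i=1}^d\prod_{u\in\la}\frac{t_i+c_{sp}(u)}{h(u)}.
\]
Theorems 1.1 and 1.3 of \cite{Yang} state that
\begin{align}
F_1(t)&=\prod_{n\ge1}\frac{(1-q^{8n})^{\binom{t+1}2}}{(1-q^{8n-2})^{\binom{t+1}2-1}}
\Big(\frac{1-q^{4n-1}}{1-q^{4n-3}}\Big)^t\Big(\frac{1-q^{8n-4}}{1-q^{8n-6}}\Big)^{\binom t2-1},\label{eqn:F1}\\
F_2(t_1,t_2)&=\prod_{n\ge1}\frac{(1-q^{4n-2})^{\binom{t_1}2+\binom{t_2}2-1}(1-q^{4n})^{\binom{t_1+1}2+\binom{t_2+1}2}}{(1-q^{2n-1})^{t_1t_2}}.\label{eqn:F2}
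\end{align}
Conjecture 6.3(a) of \cite{Amd} is the restriction of \eqref{eqn:F2} to the line $t_1+t_2=0$.

We begin with the elliptic version. Let $\operatorname{Im}\tau>0$ and $p=e^{2\pi\ii\tau}$, and let $\vt=\vt_1,\vt_2,\vt_3,\vt_4$ be the Jacobi theta functions. Thus
\[
\vt(z)=2\sum_{n\ge0}(-1)^np^{(2n+1)^2/8}\sin\big((2n+1)\pi z\big),\qquad \vt_2(z)=\vt(z+\tfrac12),
\]
and $\vt_2,\vt_3,\vt_4$ are even and vanish at the three nonzero half-periods of $\Z+\tau\Z$. Fix $x\notin\mathbb Q+\tau\mathbb Q$ and write $[t]_e=\vt_e(tx)$ and $[t]=[t]_1$. For a subset $J\subseteq\{2,3,4\}$ put $\delta=|J|$, $g(t)=\prod_{a\in J}[t]_a$ and
\[
\omega_\la(t)=\prod_{u\in\la}\frac{[t+c_{sp}(u)]}{[h(u)]}\cdot\frac{g(t/2+c(u)+1)}{g(t/2+c(u))}.
\]
For every $J$, this tends to $\prod_u(t+c_{sp}(u))/h(u)$ as $x\to0$. Define
\begin{align*}
Z_J(m)&=\sum_\la q^{|\la|}\,\omega_\la(1-\delta+m)\,\omega_\la(1-\delta-m),\\
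Z_\NO(m)&=\sum_\la q^{|\la|}\prod_{u\in\la}\frac{[h(u)+m][h(u)-m]}{[h(u)]^2}.
\end{align*}
These are power series in $q$ whose coefficients are meromorphic in $m$.

\begin{thm}\label{thm:ell}
For every $J\subseteq\{2,3,4\}$ we have $Z_J(m)=\Theta_J(m)\,Z_\NO(m)$, where
\[
\Theta_J(m)=\begin{cases}
\displaystyle\sum_{n\ge0}(-1)^nq^{2n(n+1)}\frac{[(2n+1)m]}{[m]},&J=\emptyset,\\[3ex]
\displaystyle\sum_{n\ge0}(-q)^{n(n+1)/2}\frac{[(n+\frac12)m]_e}{[m/2]_e},&J=\{e\},\\[3ex]
\displaystyle\sum_{n\in\Z}(-1)^nq^{2n^2}\frac{[2nm]_e}{[0]_e},&J=\{2,3,4\}\setminus\{e\},\\[3ex]
\displaystyle\sum_{n\ge0}(-1)^n(-q)^{n(n+1)/2}\frac{[(n+\frac12)m]}{[m/2]},&J=\{2,3,4\},
\end{cases}
\]
and $e\in\{2,3,4\}$. In particular,
\[
\sum_\la q^{|\la|}\prod_{u\in\la}\frac{[c_{sp}(u)+1+m][c_{sp}(u)+1-m]}{[h(u)]^2}
=Z_\NO(m)\sum_{n\ge0}(-1)^nq^{2n(n+1)}\frac{[(2n+1)m]}{[m]}.
\]
\end{thm}

Each $\Theta_J$ is a genus two theta constant, normalized to have constant term $1$. As $x\to0$, the theorem becomes \eqref{eqn:F2} on the lines $t_1+t_2=2,0,-2,-4$. So the case $\delta=1$ is an elliptic form of Amdeberhan's Conjecture 6.3(a). For $2\notin J$, the limit $p\to0$ can also be reached by a principal specialization of the Cauchy-type identity in \cite{Yang}. The dependence on $p$ is new, and our proof does not use \cite{Yang}.

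To obtain products, put $\zeta=e^{2\pi\ii x}$ and $y=e^{\pi\ii mx}$, and define integers $C$ and $C'$ by
\[
\frac{[1+m][1-m]}{[1]^2}=\sum_{j\ge0}\sum_{a,b\in\Z}C(j,a,b)\,p^jy^{2a}\zeta^b,\qquad
\frac{\vt(3z)}{\vt(z)}=\sum_{j\ge0}\sum_{a\in\Z}C'(j,a)\,p^je^{2\pi\ii az}.
\]
Here rational functions of $\zeta$ are expanded at $\zeta=0$. Set
\[
B=\prod_{n\ge1}\prod_{j,a,b}(1-q^np^jy^{2a}\zeta^b)^{-C(nj,a,b)},\qquad
T(Q,w)=\prod_{n\ge1}\prod_{j,a}(1-Q^np^jw^a)^{C'(nj,a)}.
\]

\begin{cor}\label{cor:prod}
As power series in $q$ and $p$,
\[
Z_\emptyset=B\cdot T(q^4,y^2),\qquad Z_{\{2\}}=B\cdot T(-q,-y),\qquad Z_{\{2,3,4\}}=B\cdot T(-q,y).
\]
\end{cor}

Conjugating partitions gives the orthogonal counterpart.

\begin{cor}\label{cor:O}
Theorem \ref{thm:ell} and Corollary \ref{cor:prod} remain true with $Z_J(m)$ replaced by
\[
\sum_\la q^{|\la|}\prod_{t=\delta-1\pm m}\ \prod_{u\in\la}\frac{[t+c_O(u)]}{[h(u)]}\cdot\frac{g(t/2+c(u)-1)}{g(t/2+c(u))}.
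\]
\end{cor}

Theorem \ref{thm:ell} does not cover all pairs $(t_1,t_2)$, and it does not lift \eqref{eqn:F1}. Remark \ref{rmk:sharp} shows that, for the weights $\omega_\la$, both extensions fail already at order $q^2$.

Our second theorem holds for all parameters and contains both \eqref{eqn:F1} and \eqref{eqn:F2}. Fix integers $r\ge1$ and $b$, and put
\[
w_\la(t)=\prod_{\substack{u\in\la\\c_{sp}(u)\equiv b\ (\mathrm{mod}\ r)}}\big(t+c_{sp}(u)\big)\ \cdot\prod_{\substack{u\in\la\\ r\mid h(u)}}\frac1{h(u)}.
\]
For an $r$-core $\kappa$, the set $\{\kappa_i-i+\frac12:i\ge1\}$ is a disjoint union of progressions $\{\gamma_j-\frac r2,\gamma_j-\frac{3r}2,\dots\}$, $1\le j\le r$. Define an involution $j\mapsto j^*$ by $1+\gamma_j+\gamma_{j^*}\equiv b\pmod r$, and write $t^{(j)}=(t+1+\gamma_j+\gamma_{j^*})/r$. Let
\begin{align*}
G_1(t)&=\prod_{n\ge1}\frac{(1-q^{4n})^{t^2}}{(1-q^{4n-3})^{2t}(1+q^{4n-1})^{2t}(1-q^{4n-2})^{t(t-1)}\big(1-(-q^2)^n\big)},\\
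G_2(t_1,t_2)&=\prod_{n\ge1}\frac{(1-q^{2n})^{t_1^2+t_2^2-1}}{(1-q^{2n-1})^{2t_1t_2}}.
\end{align*}

\begin{thm}\label{thm:mod}
Let $d\in\{1,2\}$, let $\bt=(t_1,\dots,t_d)$ be indeterminates, and let $\kappa$ be any $r$-core. Then
\[
\sum_{\la:\ r\text{-}\mathrm{core}(\la)=\kappa}q^{(|\la|-|\kappa|)/r}\prod_{i=1}^d\frac{w_\la(t_i)}{w_\kappa(t_i)}
=\prod_{j=j^*}F_d(\bt^{(j)}-1)\prod_{j<j^*}G_d(\bt^{(j)}),
\]
where the shifts act on each coordinate and $F_1,F_2$ are the products \eqref{eqn:F1} and \eqref{eqn:F2}.
\end{thm}

For $r=1$ this reduces to Yang's formulas, which we use as an input in its proof.

Section \ref{sec:pre} collects facts about Maya diagrams and determinants of theta functions. Section \ref{sec:ell} proves Theorem \ref{thm:ell} and its corollaries. The main point is that, at suitable integers $m=N$, the two sides are $N\times N$ determinants which differ by row operations. Section \ref{sec:mod} proves Theorem \ref{thm:mod}.

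\section{Preliminaries}\label{sec:pre}

This section expresses hook-lengths and symplectic contents through Maya diagrams and records three determinant evaluations. Our general references are \cite{Mac} and \cite{WhW}.

\subsection{Maya diagrams}
A Maya diagram is a set $L\subset\Z+\frac12$ that contains every sufficiently negative element and no sufficiently positive one. Put $s_i=\la_i-i+\frac12$, $s'_j=\la'_j-j+\frac12$ and $S(\la)=\{s_i:i\ge1\}$. The complement of $S(\la)$ is $-S(\la')$. Every Maya diagram is uniquely of the form $S(\la)+n$, and its charge $n\in\Z$ equals $\#\{l>0:l\in L\}-\#\{l<0:l\notin L\}$.

A partition is an $r$-core if no hook-length is divisible by $r$. Equivalently, no hook-length equals $r$; equivalently, $S(\la)-r\subset S(\la)$.

Let $\xi$ be an indeterminate. We regard
\[
X_L=\sum_{l\in L}\xi^l=-\sum_{l\notin L}\xi^l
\]
as a rational function of $\xi^{1/2}$, and abbreviate $X_\la=X_{S(\la)}$. Then
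\begin{equation}\label{eqn:content}
X_\emptyset=\frac1{\xi^{1/2}-\xi^{-1/2}},\qquad X_\la-X_\emptyset=(\xi^{1/2}-\xi^{-1/2})\sum_{u\in\la}\xi^{c(u)}.
\end{equation}
Write $\bar f(\xi)=f(1/\xi)$, $\Lambda^2f=\frac12\big(f(\xi)^2-f(\xi^2)\big)$ and $\chi(n)=\xi^n+\xi^{-n}$. The first identity below is a rank-free form of the hook-content formula of \cite{EK,CS}. The second is standard.

\begin{lem}\label{lem:char}
For every partition $\la$,
\[
\sum_{u\in\la}\xi^{c_{sp}(u)-1}=\Lambda^2X_\la-\Lambda^2X_\emptyset,\qquad
\sum_{u\in\la}\chi(h(u))=X_\emptyset\bar X_\emptyset-X_\la\bar X_\la.
\]
\end{lem}
{\bf Proof:}
The number $c_{sp}(i,j)-1$ is $s_i+s_j$ if $i>j$, and $-s'_i-s'_j$ if $i\le j$. Let $\la\ne\emptyset$, and let $\mu$ be obtained by deleting its first row and column. The surviving cells keep their symplectic contents. With $\alpha=s_1$ and $\beta=s'_1$, the set $S(\la)$ arises from $S(\mu)$ by replacing $-\beta$ with $\alpha$.

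Let $P$ and $R$ be the sums of $\xi^s$ over the $s\in[-\beta,\alpha)$ that do and do not lie in $S(\la)$, respectively. The cells $(i,1)$ with $i\ge2$ contribute $\xi^\alpha P$ to the first sum of the lemma, and the first row contributes $\xi^{-\beta}R$. On the other hand,
\[
\Lambda^2X_\la-\Lambda^2X_\mu=(\xi^\alpha-\xi^{-\beta})\Big(P+\sum_{s<-\beta}\xi^s\Big)
=(\xi^\alpha-\xi^{-\beta})P+\xi^{-\beta}(P+R).
\]
The two expressions agree, so the first identity follows by induction.

Next, $-X_\la\bar X_\la=\sum_{i,j\ge1}\xi^{s_i+s'_j}$. The exponent is $h(i,j)$ if $(i,j)\in\la$ and is negative otherwise. By \eqref{eqn:content}, $X_\emptyset\bar X_\emptyset-X_\la\bar X_\la$ is a Laurent polynomial. It is invariant under $\xi\mapsto1/\xi$, and its terms of nonnegative degree sum to $\sum_u\xi^{h(u)}$. This gives the second identity.
$\Box$

\medskip
Identities of this kind are converted into products as follows.

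\begin{lem}\label{lem:transfer}
Let $(m_i)$ and $(n_i)$ be finite lists in $\frac12\Z$ with $\sum\chi(m_i)=\sum\chi(n_i)$. Then $\prod f(m_i)=\prod f(n_i)$ for every even function $f$. Moreover, there is one sign $\epsilon$ such that $\prod f(m_i)=\epsilon\prod f(n_i)$ for every odd function $f$.
\end{lem}
{\bf Proof:} The two lists agree up to order and signs. $\Box$

\subsection{Determinants of theta functions}
Write $f\sim f'$ if $f/f'$ is elliptic for $\Z+\tau\Z$, and write $\propto$ for equality up to a nonzero constant. We have
\begin{equation}\label{eqn:mult}
\vt_e(b+z)\vt_e(b-z)\sim\vt(z)^2,\qquad \vt_2\vt_3\vt_4\sim\vt^3,\qquad \vt_e(Kz)\sim\vt_e(z)^{K^2}
\end{equation}
for $b\in\mathbb C$, $1\le e\le4$ and integers $K\geq1$. The Weierstrass function satisfies
\begin{equation}\label{eqn:wp}
\wp(z)-\wp(z')\propto\frac{\vt(z+z')\vt(z-z')}{\vt(z)^2\vt(z')^2},\qquad \wp'(z)\propto\frac{\vt(2z)}{\vt(z)^4}.
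\end{equation}
We also use Frobenius' determinant (see \cite[Section 3]{RS}). If $f_0,\dots,f_{N-1}$ are linearly independent entire functions with $f_b\sim\vt_e\vt^{N-1}$, then
\[
\det\big(f_b(z_a)\big)\propto\vt_e\Big(\sum_az_a\Big)\prod_{a<a'}\vt(z_{a'}-z_a).
\]

Given $J$, let $e=1$ if $\delta\in\{0,3\}$, and otherwise let $e$ be as in Theorem \ref{thm:ell}. Let $k\ge1$ and $N=2k+\delta$. Define $k+1$ even functions and $k+\delta-1$ odd functions of $v$ by
\begin{align*}
f_b(v)&=[v]^{2k}g(v)\,\wp(vx)^b&&(0\le b\le k),\\
f_{k+1+b}(v)&=[v]^{2k+2\delta}g(v)^{-1}\wp'(vx)\wp(vx)^b&&(0\le b\le k+\delta-2).
\end{align*}

\begin{lem}\label{lem:det}
With $a$ running over an ordered set of the appropriate size,
\begin{align*}
\det\big(f_b(v_a)\big)_{0\le b\le k}&\propto\prod_ag(v_a)\prod_{a<a'}[v_{a'}+v_a][v_{a'}-v_a],\\
\det\big(f_b(v_a)\big)_{k<b<N}&\propto\prod_a\frac{[2v_a]}{g(v_a)}\prod_{a<a'}[v_{a'}+v_a][v_{a'}-v_a],\\
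\det\big(f_b(v_a)\big)_{0\le b<N}&\propto\Big[\sum_av_a\Big]_e\prod_{a<a'}[v_{a'}-v_a].
\end{align*}
\end{lem}
{\bf Proof:}
The first two are Vandermonde determinants in $\wp$, so they follow from \eqref{eqn:wp}. As functions of $z=vx$, all the $f_b$ are entire: the powers of $\vt$ cancel the poles at lattice points, and $\wp'$ vanishes at the zeros of $g$. They are linearly independent. By \eqref{eqn:mult}, each satisfies $f_b\sim\vt^{2k}\prod_{a\in J}\vt_a\sim\vt_e\vt^{N-1}$. Frobenius' determinant now gives the third formula.
$\Box$

\section{A determinant of genus two theta functions}\label{sec:ell}

Here we prove Theorem \ref{thm:ell}. As in Han's proof of \eqref{eqn:NO} in \cite{Han}, we first treat integer values of $m$ and then interpolate.

Fix $k\ge1$ and $N=2k+\delta$, and let $A=\{\frac12,\frac32,\dots,N-\frac12\}$. For $\bj=(j_a)\in\Z^A$ put
\[
v_a=a+Nj_a,\qquad |\bj|=\sum_aj_a,\qquad \|v\|^2=\sum_av_a^2.
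\]

\subsection{The Nekrasov--Okounkov weights}
Only $N$-cores contribute to $Z_\NO(N)$. The next lemma is essentially due to Garvan--Kim--Stanton \cite{GKS} and Dehaye--Han \cite{DH}. We prove it in the normalization we need.

\begin{lem}\label{lem:core}
There is a bijection $\bj\mapsto(\kappa,M)$ from $\Z^A$ to the pairs consisting of an $N$-core $\kappa$ and a number $M\in\Z+\frac N2$, with the following properties. We have $\sum_av_a=NM$, the number $\|v\|^2/2N-|\kappa|-M^2/2$ is independent of $\bj$, and
\[
\prod_{u\in\kappa}\frac{[h(u)+N][h(u)-N]}{[h(u)]^2}=(-1)^{(N-1)|\bj|}\prod_{a<a'}\frac{[v_{a'}-v_a]}{[a'-a]}.
\]
\end{lem}
{\bf Proof:}
The Maya diagrams closed under subtracting $N$ are exactly the sets $\bigcup_a\{v_a,v_a-N,\dots\}$. Writing such a set as $S(\kappa)+M+\frac N2$ defines the bijection. Put
\[
V=\sum_a\xi^{v_a-M}=(\xi^{N/2}-\xi^{-N/2})X_\kappa,\qquad V_0=\sum_a\xi^{a-N/2}.
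\]
By \eqref{eqn:content}, $V-V_0=(\xi^{N/2}-\xi^{-N/2})(\xi^{1/2}-\xi^{-1/2})\sum_u\xi^{c(u)}$. Applying $\xi\partial_\xi$ once and twice at $\xi=1$ gives
\[
\sum_a(v_a-M)=0,\qquad \sum_a(v_a-M)^2=\sum_a\big(a-\tfrac N2\big)^2+2N|\kappa|.
\]
This proves the first two properties. By Lemma \ref{lem:char},
\[
\sum_{a<a'}\big(\chi(v_{a'}-v_a)-\chi(a'-a)\big)=V\bar V-V_0\bar V_0=\sum_{u}\big(\chi(h+N)+\chi(h-N)-2\chi(h)\big).
\]
By Lemma \ref{lem:transfer}, the product formula holds up to a sign that does not depend on the odd function $[\,\cdot\,]$. To find the sign, replace $[n]$ by $\sin(\pi n/N)$. No denominator vanishes, the product over $\kappa$ becomes $1$, and $[v_{a'}-v_a]/[a'-a]$ becomes $(-1)^{j_a+j_{a'}}$.
$\Box$

\subsection{The symplectic weights}
Put $t_\pm=1-\delta\pm N$. These are odd integers, and $t_+-t_-=2N$. For any odd function $f$ define
\[
\Delta_f(v)=\prod_{\substack{a<a'\\ j_a\equiv j_{a'}\ (\mathrm{mod}\ 2)}}f(v_{a'}+v_a)f(v_{a'}-v_a)\prod_{j_a\text{ odd}}f(2v_a),
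\]
and let
\[
\Delta(v)=\Delta_{[\,\cdot\,]}(v)\prod_{j_a\text{ even}}g(v_a)\prod_{j_a\text{ odd}}g(v_a)^{-1}.
\]

\begin{lem}\label{lem:sp}
The partitions $\la$ with $\omega_\la(t_+)\omega_\la(t_-)\ne0$ are in bijection with the vectors $\bj\in\Z^A$ that have exactly $k+1$ even entries. If $v^0$ corresponds to the empty partition, then
\[
|\la|=\frac{\|v\|^2-\|v^0\|^2}{2N},\qquad \omega_\la(t_+)\omega_\la(t_-)=(-1)^{|\la|}\frac{\Delta(v)}{\Delta(v^0)}.
\]
\end{lem}
{\bf Proof:}
\emph{Step 1: the nonzero terms.} For a Maya diagram $L$ let
\[
D(L)=\{l>0:\ l,-l\in L\},\qquad E(L)=\{l>0:\ l,-l\notin L\}.
\]
The charge of $L$ is $|D(L)|-|E(L)|$, and
\[
W_L:=X_L+\bar X_L=\sum_{l\in D(L)}\chi(l)-\sum_{l\in E(L)}\chi(l).
\]
For an odd integer $t$, take $L=S(\la)+\frac{t+1}2$ and $L^0=S(\emptyset)+\frac{t+1}2$. Since $\Lambda^2(X+\bar X)=\Lambda^2X+\Lambda^2\bar X+X\bar X$, Lemma \ref{lem:char} and \eqref{eqn:content} give
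\begin{align}
\sum_{u\in\la}\big(\chi(t+c_{sp}(u))-\chi(h(u))\big)&=\Lambda^2W_L-\Lambda^2W_{L^0},\label{eqn:two}\\
\sum_{u\in\la}\big(\chi(\tfrac t2+c(u)+1)-\chi(\tfrac t2+c(u))\big)&=W_L-W_{L^0}.\label{eqn:one}
\end{align}
The constant term of $\Lambda^2W_L$ is $|D(L)|+|E(L)|$. The diagram $L^0$ has the same charge as $L$, and one of $D(L^0),E(L^0)$ is empty. Comparing constant terms in \eqref{eqn:two}, we see that exactly $\min(|D(L)|,|E(L)|)$ cells satisfy $t+c_{sp}(u)=0$. Also, $g$ has no zeros on $\Z+\frac12$.

From now on let $L=S(\la)+k+1$, the diagram attached to $t_+$. The diagram attached to $t_-$ is $L-N$, of charge $1-k-\delta\le0$. Hence $\omega_\la(t_+)\omega_\la(t_-)\ne0$ if and only if $E(L)=D(L-N)=\emptyset$, that is,
\begin{equation}\label{eqn:adm}
l\notin L\ \Longrightarrow\ -l\in L,\qquad\quad l\in L\ \Longrightarrow\ 2N-l\notin L.
\end{equation}
These conditions imply $L-2N\subset L$, so $\la$ is then a $2N$-core.

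\emph{Step 2: the bijection.} For $(a,j)\in A\times\Z$ put $l_{a,j}=a+Nj$ if $j$ is even, and $l_{a,j}=N-a-Nj$ if $j$ is odd. This lists each element of $\Z+\frac12$ once. The pairs $\{l_{a,j},l_{a,j+1}\}$ with $j$ even are exactly the pairs $\{l,-l\}$. Those with $j$ odd are exactly the pairs $\{l,2N-l\}$.

Call $(a,j)$ \emph{marked} if $j$ is even and $l_{a,j}\in L$, or if $j$ is odd and $l_{a,j}\notin L$. A set $L$ is a Maya diagram precisely when $(a,j)$ is marked for $j\ll0$ and unmarked for $j\gg0$. Condition \eqref{eqn:adm} says that an unmarked $(a,j)$ is never followed by a marked $(a,j+1)$.

So the Maya diagrams satisfying \eqref{eqn:adm} correspond bijectively to the vectors $\bj\in\Z^A$, where $j_a$ is the largest $j$ with $(a,j)$ marked. If $j_a$ is even, then $\pm v_a\in L$. If $j_a$ is odd, then $N\pm v_a\notin L$. Each remaining pair $\{l_{a,j},l_{a,j+1}\}$ has exactly one element in $L$. Therefore
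\[
D(L)=\{|v_a|:j_a\text{ even}\},\qquad E(L-N)=\{|v_a|:j_a\text{ odd}\}.
\]
In particular, $L$ has charge $k+1$ exactly when $\bj$ has $k+1$ even entries.

\emph{Step 3: the size.} We have $W_L-W_{L-N}=\sum_a\chi(v_a)$. Subtract \eqref{eqn:one} for $t_-$ from \eqref{eqn:one} for $t_+$, and apply $(\xi\partial_\xi)^2$ at $\xi=1$. The result is $4N|\la|=2(\|v\|^2-\|v^0\|^2)$.

\emph{Step 4: the weight.} By \eqref{eqn:one} and Lemma \ref{lem:transfer}, the factors involving $g$ are as claimed. Next,
\[
\Lambda^2W_L+\Lambda^2W_{L-N}=N+\sum_{\substack{a<a'\\j_a\equiv j_{a'}\ (\mathrm{mod}\ 2)}}\big(\chi(v_{a'}+v_a)+\chi(v_{a'}-v_a)\big)+\sum_{j_a\text{ odd}}\chi(2v_a).
\]
By \eqref{eqn:two} and Lemma \ref{lem:transfer}, there is a sign $\epsilon$ such that, for every odd $f$,
\begin{equation}\label{eqn:eps}
\Delta_f(v^0)\prod_{u\in\la}f(t_++c_{sp}(u))f(t_-+c_{sp}(u))=\epsilon\,\Delta_f(v)\prod_{u\in\la}f(h(u))^2.
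\end{equation}
Take $f(n)=\sin(\pi n/2N)$. Then $f(h(u))\ne0$, since $\la$ is a $2N$-core. For $a<a'$ with $j_a\equiv j_{a'}\pmod 2$,
\[
f(v_{a'}+v_a)f(v_{a'}-v_a)=\frac{(-1)^{j_a}}2\Big(\cos\frac{\pi a}N-\cos\frac{\pi a'}N\Big),
\]
and the bracket is positive. For odd $j_a$ we have $f(2v_a)=-\sin(\pi a/N)<0$. The number of odd entries of $\bj$ is fixed, so $\Delta_f(v)$ and $\Delta_f(v^0)$ are nonzero and have the same sign. Finally, $f(t_-+n)=-f(t_++n)$, so the product on the left of \eqref{eqn:eps} is $(-1)^{|\la|}$ times a real square. Hence $\epsilon=(-1)^{|\la|}$. Taking $f=[\,\cdot\,]$ completes the proof.
$\Box$

\subsection{Proof of Theorem \ref{thm:ell}}
We work with formal series in $q^{1/8N}$. The symbol $\doteq$ means equality up to a factor $Cq^\gamma$ with $C\ne0$. Define two $N\times N$ matrices, with rows $a\in A$ and columns $0\le b<N$, as follows. Let
\[
\beta_{ab}=\sum_{j\in\Z}\ii^j\,q^{(a+Nj)^2/2N}f_b(a+Nj).
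\]
Let $\alpha_{ab}$ be the same sum, restricted to even $j$ if $f_b$ is even and to odd $j$ if $f_b$ is odd.

\emph{Step 1: $Z_J(N)\doteq\det\alpha$.} By Lemma \ref{lem:sp}, $|\la|$ differs from $\sum_a(aj_a+Nj_a^2/2)$ by a constant. Also $\sum_aj_a^2\equiv k+\delta-1\pmod4$. Therefore, with a constant independent of $\bj$,
\[
(-1)^{|\la|}=e^{\pi\ii|\la|}\propto\prod_ae^{\pi\ii aj_a}=\ii^{|\bj|}\prod_{j_a\text{ odd}}(-1)^{a-1/2}.
\]
Now expand $\det\alpha$ by linearity in its rows. The term indexed by $\bj$ is $\ii^{|\bj|}q^{\|v\|^2/2N}$ times a determinant whose row $a$ is supported on the columns with the parity of $j_a$. This determinant vanishes unless $\bj$ has exactly $k+1$ even entries. In that case, Laplace expansion and the first two formulas of Lemma \ref{lem:det} show that it is a fixed nonzero multiple of $\Delta(v)\prod_{j_a\text{ odd}}(-1)^{a-1/2}$. Comparison with Lemma \ref{lem:sp} gives the claim.

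\emph{Step 2: $\det\alpha\doteq\det\beta$.} Let $f_b(-v)=\eta f_b(v)$ with $\eta=\pm1$. Substituting $j\mapsto-1-j$ in $\beta_{N-a,b}$ gives
\[
\ii\,\beta_{N-a,b}=\sum_{j\in\Z}\eta(-1)^j\,\ii^j\,q^{(a+Nj)^2/2N}f_b(a+Nj).
\]
Thus $2\alpha=(1+\ii P)\beta$, where $P$ is the permutation matrix of the involution $a\mapsto N-a$. The matrix $1+\ii P$ is invertible, because $(1+\ii P)(1-\ii P)=2$.

\emph{Step 3: $\det\beta\doteq\Theta_J(N)Z_\NO(N)$.} The third formula of Lemma \ref{lem:det} gives
\[
\det\beta\doteq\sum_{\bj\in\Z^A}\ii^{|\bj|}q^{\|v\|^2/2N}\Big[\sum_av_a\Big]_e\prod_{a<a'}[v_{a'}-v_a].
\]
We apply Lemma \ref{lem:core}, noting that $|\bj|=M-\delta/2-k$. The sum factors as
\[
\det\beta\doteq Z_\NO(N)\sum_{M\in\Z+\delta/2}\big((-1)^{\delta-1}\ii\big)^{M-\delta/2}\,q^{M^2/2}\,[MN]_e.
\]
Now combine the terms $M$ and $-M$.
\begin{itemize}
\item For $\delta=0$, the function $[\,\cdot\,]_e$ is odd. Only $M=\pm(2n+1)$ survive, with coefficient proportional to $(-1)^n$.
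\item For $\delta=2$, the function is even. Only $M=2n$ survive, with coefficient proportional to $(-1)^n$.
\item For $\delta=1,3$, the term $M=n+\frac12$ receives a coefficient proportional to
\[
\ii^n\pm\ii^{-1-n}=(1\mp\ii)(-1)^{n(n\pm1)/2},
\]
with the upper signs for $\delta=1$ and the lower signs for $\delta=3$.
\end{itemize}
In each case the sum over $M$ is $\doteq\Theta_J(N)$.

Steps 1--3 show that $Z_J(N)\doteq\Theta_J(N)Z_\NO(N)$. Both sides are power series in $q$ with constant term $1$, so they are equal.

\emph{Step 4: interpolation.} Put $z=mx/2$. By \eqref{eqn:mult}, each product $[b+m][b-m]$ is $\sim\vt(z)^8$. For each cell, the product of the two quotients of values of $g$ is elliptic in $z$. So the coefficients of $q^n$ in $Z_J$ and in $Z_\NO$, divided by $\vt(z)^{8n}$, are elliptic in $z$.

The same holds for $\Theta_J$. Indeed, its coefficient of $q^n$ is a multiple of some $\vt_e(Kz)/\vt_e(K_0z)$, with integers $K,K_0$ satisfying $K^2-K_0^2=8n$.

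Hence the coefficient of $q^n$ in $Z_J-\Theta_JZ_\NO$, divided by $\vt(z)^{8n}$, is an elliptic function of $z$. It vanishes at $z=(2k+\delta)x/2$ for every $k\ge1$. These points are pairwise incongruent because $x\notin\mathbb Q+\tau\mathbb Q$, so the function is zero.
$\Box$

\subsection{Infinite products and orthogonal contents}\

\medskip
{\bf Proof of Corollary \ref{cor:prod}:}
Waelder's formula \cite[Theorem 12]{Wae}, written as in \cite[Appendix A]{RW} and specialized to $q=t$ in the notation there, states that $Z_\NO(m)=B$. We also have
\[
\sum_{n\ge0}(-1)^nQ^{n(n+1)/2}\frac{\vt((2n+1)z)}{\vt(z)}=T(Q,e^{2\pi\ii z}).
\]
This is the Gritsenko--Nikulin product for the theta constant $\Delta_{1/2}$ \cite{GN}. It is also the case $m=2$ of $Z_\NO(m)=B$, where only staircase partitions contribute.

Taking $(Q,z)=(q^4,mx)$ gives $\Theta_\emptyset$, and taking $(Q,z)=(-q,mx/2)$ gives $\Theta_{\{2,3,4\}}$. Since $\vt\big((2n+1)(z+\frac12)\big)=(-1)^n\vt_2((2n+1)z)$, taking $(Q,z)=(-q,(mx+1)/2)$ gives $\Theta_{\{2\}}$. Now apply Theorem \ref{thm:ell}.
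$\Box$

\medskip
{\bf Proof of Corollary \ref{cor:O}:}
Transposing a cell from $\la$ to $\la'$ preserves its hook-length, negates its content and turns $c_O$ into $-c_{sp}$. As $[\,\cdot\,]$ is odd and $g$ is even, the product over $u\in\la$ in the corollary equals $(-1)^{|\la|}\omega_{\la'}(-t)$. The series is therefore $Z_J(m)$.
$\Box$

\begin{ex}
Let $\delta=1$ and $x\to0$. By Gauss' identity, $\Theta_J$ tends to
\[
\sum_{n\ge0}(-q)^{n(n+1)/2}=\prod_{n\ge1}\frac{1-q^n}{1-q^{4n-2}}.
\]
Together with \eqref{eqn:NO}, this gives Conjecture 6.3(a) of \cite{Amd}:
\[
\sum_\la q^{|\la|}\prod_{u\in\la}\frac{c_{sp}(u)^2-m^2}{h(u)^2}=\prod_{n\ge1}\frac{(1-q^n)^{m^2}}{1-q^{4n-2}}.
\]
The elliptic identities do not hold term by term. For instance, with $J=\emptyset$ and $m=3$, the coefficient of $q^4$ amounts to the relation
\[
\frac{[4]^2[7]}{[1][2]^2}+\frac{[5][8]}{[1][4]}=\frac{[5][7]}{[1]^2}+\frac{[9]}{[3]}.
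\]
\end{ex}

\begin{rmk}\label{rmk:sharp}
The relation $t_1+t_2=2-2\delta$ plays the role of the balancing condition for elliptic hypergeometric series, and it cannot be dropped. Say that a function of $x$ has index $I$ if $x\mapsto x+4\tau$ multiplies it by $e^{-2\pi\ii I(16\tau+8x)}$. Then $\vt_e(nx)$ has index $n^2/2$ for $n\in\frac12\Z$. A sum of two nonzero functions of different indices has no index, as one sees by comparing growth under repeated shifts.

The symplectic contents of $(2)$ and $(1,1)$ are $\{0,1\}$ and $\{-2,1\}$. For an integer $t\notin\{-1,0,2\}$, the functions $\omega_{(2)}(t)$ and $\omega_{(1,1)}(t)$ are therefore nonzero, and their indices differ by $2(t-1+\delta)$.

Consequently, for such integers $t_1,t_2$, the coefficient of $q^2$ in $\sum_\la q^{|\la|}\omega_\la(t_1)\omega_\la(t_2)$ has an index only if $t_1+t_2=2-2\delta$. For the single sum $\sum_\la q^{|\la|}\omega_\la(t)$, it has one only if $t=1-\delta$. By contrast, for integer $m\neq0$ the coefficient of $q^n$ in $\Theta_JZ_\NO$ has index $nm^2$.
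\end{rmk}

\section{Symplectic contents in a residue class}\label{sec:mod}

We now prove Theorem \ref{thm:mod}. The weight $w_\la$ factors over the $r$-quotient of $\la$ into dimensions of symplectic and general linear representations. For characters at roots of unity, where only special cores contribute, such factorizations are due to Lecouvey \cite{Lec}, Ayyer--Kumari \cite{AK} and Albion \cite{Alb}.

\subsection{Partition functions of mixed tensor representations}
Write $s_{\mu/\rho}(t)$ for the skew Schur function with every power sum set equal to $t$, and put
\[
d_{\mu\nu}(t)=\sum_\rho(-1)^{|\rho|}s_{\mu/\rho}(t)\,s_{\nu/\rho'}(t).
\]
For an integer $t\ge l(\mu)+l(\nu)$, this is the dimension of the irreducible representation of $GL_t$ with highest weight $(\mu_1,\mu_2,\dots,-\nu_2,-\nu_1)$; see \cite{Koi}. Let $H_\mu$ be the product of the hook-lengths of $\mu$. For $f=\sum_nf_n\xi^n\in\Z[\xi^{\pm1}]$, put $\Pi_t(f)=\prod_n(t+n)^{f_n}$.

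\begin{lem}\label{lem:mixed}
We have $d_{\mu\nu}(t)=\Pi_t(X_\mu X_\nu-X_\emptyset^2)/(H_\mu H_\nu)$.
\end{lem}
{\bf Proof:}
By \eqref{eqn:content},
\[
X_\mu X_\nu-X_\emptyset^2=\sum_{u\in\mu}\xi^{c(u)}+\sum_{u\in\nu}\xi^{c(u)}+(X_\mu-X_\emptyset)(X_\nu-X_\emptyset).
\]
Put $n_{ij}=t+1-i-j$. By the hook-content formula, the right side of the lemma equals
\[
s_\mu(t)s_\nu(t)\prod_{i\le l(\mu)}\prod_{j\le l(\nu)}\frac{(n_{ij}+\mu_i+\nu_j)\,n_{ij}}{(n_{ij}+\mu_i)(n_{ij}+\nu_j)}.
\]
For large integers $t$, this is Weyl's dimension formula for the highest weight above (compare \cite{EK}). Both sides are rational in $t$, so they agree.
$\Box$

\medskip
The next lemma uses the iteration familiar from Schur processes \cite{BBNV} and from \cite{Yang}. For specializations $Y,Y'$ of the ring of symmetric functions, let
\[
\Omega(Y,Y')=\exp\sum_{k\ge1}\frac{p_k(Y)p_k(Y')}k,\qquad \Phi(Y)=\sum_\la s_\la(Y),
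\]
and define $zY$ by $p_k(zY)=z^kp_k(Y)$. We need the following identities from \cite[I.5, Examples 26--28]{Mac}:
\begin{align}
\sum_\mu s_{\mu/\rho}(Y)s_{\mu/\sigma}(Y')&=\Omega(Y,Y')\sum_\pi s_{\sigma/\pi}(Y)s_{\rho/\pi}(Y'),\label{eqn:cauchy}\\
\sum_\mu s_{\mu/\rho}(Y)&=\Phi(Y)\sum_\pi s_{\rho/\pi}(Y),\label{eqn:littlewood}\\
\sum_{\mu,\pi}Q^{|\pi|}s_{\mu/\pi}(Y)s_{\mu/\pi}(Y')&=\prod_{n\ge1}\frac{\Omega(Q^{n-1}Y,Y')}{1-Q^n}.\label{eqn:trace}
\end{align}

\begin{lem}\label{lem:G}
We have
\[
\sum_{\mu,\nu}q^{|\mu|+|\nu|}d_{\mu\nu}(t)=G_1(t),\qquad \sum_{\mu,\nu}q^{|\mu|+|\nu|}d_{\mu\nu}(t_1)d_{\mu\nu}(t_2)=G_2(t_1,t_2).
\]
\end{lem}
{\bf Proof:}
Let $U(Y,Y')=\sum_{\mu,\nu,\rho}z^{|\rho|}s_{\mu/\rho}(Y)s_{\nu/\rho}(Y')$. Applying \eqref{eqn:littlewood} twice and then \eqref{eqn:cauchy} gives
\[
U(Y,Y')=\Phi(Y)\Phi(Y')\,\Omega(zY,Y')\,U(zY,zY').
\]
Iterating, and using $U(0,0)=\prod_{n\ge1}(1-z^n)^{-1}$, we obtain
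\[
U(Y,Y')=\prod_{n\ge0}\frac{\Phi(z^nY)\Phi(z^nY')\,\Omega(z^{n+1}Y,z^nY')}{1-z^{n+1}}.
\]
After conjugating $\nu$, the first sum of the lemma is $U(Y,Y')$ with
\[
z=-q^2,\qquad p_k(Y)=tq^k,\qquad p_k(Y')=(-1)^{k-1}tq^k.
\]
For these values,
\begin{gather*}
\Phi(z^nY)=\Phi(z^nY')=\big(1-(-1)^nq^{2n+1}\big)^{-t}(1-q^{4n+2})^{-\binom t2},\\
\Omega(z^{n+1}Y,z^nY')=(1-q^{4n+4})^{t^2}.
\end{gather*}
The resulting product is $G_1(t)$.

For the second sum, note that $d_{\mu\nu'}(t)=(-1)^{|\nu|}\sum_\rho s_{\mu/\rho}(t)s_{\nu/\rho}(-t)$. So it equals
\[
\sum_{\mu,\nu,\rho,\sigma}q^{|\mu|+|\nu|}s_{\mu/\rho}(t_1)s_{\nu/\rho}(-t_1)s_{\mu/\sigma}(t_2)s_{\nu/\sigma}(-t_2).
\]
Sum over $\nu$ by \eqref{eqn:cauchy}, and then over $\rho$ and $\sigma$ by the branching rule. This leaves $(1-q)^{-t_1t_2}$ times the left side of \eqref{eqn:trace}, with
\[
Q=q^2,\qquad p_k(Y)=q^k(t_1-q^kt_2),\qquad p_k(Y')=t_2-q^kt_1.
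\]
Here
\[
\Omega(Q^{n-1}Y,Y')=\frac{(1-q^{2n})^{t_1^2+t_2^2}}{(1-q^{2n-1})^{t_1t_2}(1-q^{2n+1})^{t_1t_2}},
\]
and the resulting product is $G_2(t_1,t_2)$.
$\Box$

\subsection{Proof of Theorem \ref{thm:mod}}
By the Littlewood decomposition \cite[I.1, Example 8]{Mac}, the partitions $\la$ with $r$-core $\kappa$ correspond bijectively to the $r$-tuples of partitions $(\la^1,\dots,\la^r)$ through
\[
S(\la)=\bigsqcup_{j=1}^r\big(\gamma_j+rS(\la^j)\big).
\]
We have $|\la|=|\kappa|+r\sum_j|\la^j|$. The hook-lengths of $\la$ divisible by $r$ are $r$ times the hook-lengths of the $\la^j$.

Since $X_\la(\xi)=\sum_j\xi^{\gamma_j}X_{\la^j}(\xi^r)$, Lemma \ref{lem:char} gives
\begin{align*}
\sum_{u\in\la}\xi^{c_{sp}(u)}-\sum_{u\in\kappa}\xi^{c_{sp}(u)}
={}&\sum_j\xi^{1+2\gamma_j}\sum_{u\in\la^j}\xi^{r(c_{sp}(u)-1)}\\
&+\sum_{i<j}\xi^{1+\gamma_i+\gamma_j}\big(X_{\la^i}X_{\la^j}-X_\emptyset^2\big)(\xi^r).
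\end{align*}
The exponents congruent to $b$ modulo $r$ come exactly from the terms with $j=j^*$ in the first sum and with $i=j^*$ in the second. We apply $\Pi_t$ to these terms, using
\[
\Pi_t\big(\xi^nf(\xi^r)\big)=r^{f(1)}\,\Pi_{(t+n)/r}(f).
\]
The total power of $r$ is $\sum_j|\la^j|$, which cancels against the power coming from the hook-lengths. By Lemma \ref{lem:mixed},
\[
\frac{w_\la(t)}{w_\kappa(t)}=\prod_{j=j^*}\ \prod_{u\in\la^j}\frac{t^{(j)}-1+c_{sp}(u)}{h(u)}\ \cdot\prod_{j<j^*}d_{\la^j\la^{j^*}}(t^{(j)}).
\]
The sum over $(\la^1,\dots,\la^r)$ now splits over the orbits of $j\mapsto j^*$. A fixed point contributes $F_d(\bt^{(j)}-1)$. A pair contributes $G_d(\bt^{(j)})$, by Lemma \ref{lem:G}.
$\Box$

\begin{ex}
Take $r=2$ and $b=1$. The $2$-cores are the staircases. Their symplectic contents are all even, so $w_\kappa=1$. Moreover $1^*=2$ and $\gamma_1+\gamma_2=0$. Summing over all cores gives
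\[
\sum_\la q^{|\la|}\,\frac{\prod_{c_{sp}(u)\text{ odd}}(t+c_{sp}(u))}{\prod_{h(u)\text{ even}}h(u)}
=\prod_{n\ge1}\frac{1-q^{2n}}{1-q^{2n-1}}\cdot G_1\Big(\frac{t+1}2\Big)\Big|_{q\mapsto q^2}.
\]
\end{ex}

\begin{rmk}
Conjugation shows that Theorem \ref{thm:mod} also holds with $c_O$ in place of $c_{sp}$. One replaces $(\kappa,b,\bt,q)$ on the right side by $(\kappa',-b,-\bt,(-1)^dq)$.
\end{rmk}

\end{document}
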